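\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\BC}{\mathrm{Bar}}

\begin{document}

\title[Categorical entropy in families]{Categorical entropy in families of Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological entropy of an automorphism is constant in smooth projective families. We ask whether the categorical entropy of an autoequivalence is constant at least on a dense open subset of the base, and whether it is preserved by reduction modulo almost every prime.

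Both answers are negative. We construct a one-parameter family of autoequivalences of Calabi--Yau threefolds and compute the entropy function of every complex member: it vanishes outside a countable dense set of parameters and is positive on this set. For all but finitely many rational parameters the entropy is zero, while the entropy of the reduction modulo almost every prime is positive. We also prove that the entropy is upper semicontinuous in every smooth projective family.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{DHKK} Dimitrov, Haiden, Katzarkov and Kontsevich attached to an endofunctor $\Phi$ of a triangulated category its \emph{entropy} $h_t(\Phi)$, a function of a real variable $t$. On the derived category of a smooth projective variety it measures the exponential growth of Ext groups under iteration of $\Phi$. The value $h_0$ extends a classical invariant: by \cite{KT}, if $\varphi$ is an automorphism of a smooth complex projective variety, then $h_0(\varphi^*)$ is the topological entropy of $\varphi$.

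By the theorem of Gromov and Yomdin, \cite{Gro}, \cite{Yom}, the topological entropy of $\varphi$ is the logarithm of its spectral radius on cohomology. In particular, it does not change when the variety and the automorphism are deformed. Kikuta and Takahashi conjectured a spectral radius formula for all autoequivalences. This turned out to be false, \cite{Fan}, \cite{Ouchi}, but the failure of the formula does not decide whether the entropy is invariant under deformation. In Fan's examples, for instance, the entropy is determined by a Hilbert polynomial.

Some care is needed in posing the question, because jumps along a proper closed subset of the base are to be expected. A family of autoequivalences can sometimes be modified over a single point by the square of a spherical twist, \cite{HT}. Moreover, the formula of \cite{BK} for the entropy of a product of two spherical twists involves the dimension of a space of morphisms, which is only semicontinuous. Both effects disappear after shrinking the base. The meaningful questions are therefore the following.
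\begin{enumerate}
\item Is the entropy of a family of autoequivalences constant on a dense Zariski open subset of the base?
\item Does an autoequivalence defined over $\mb{Q}$ have the same entropy as its reduction modulo $p$, for almost all $p$?
\end{enumerate}

We show that the answer to both is no, already for Calabi--Yau threefolds. By this we mean smooth projective threefolds with $\omega_X\simeq\ca{O}_X$ and $H^1(X,\ca{O}_X)=0$.

\begin{thm}\label{thm:intro-complex}
There exist a dense open subset $B\subset\mb{A}^1_{\mb{Q}}$, a family of Calabi--Yau threefolds $X_b$ over $B$, a family of autoequivalences $\Phi_b$ of $D^b(X_b)$, and a subset $J\subset B(\overline{\mb{Q}})$ which is dense in $\mb{C}$, such that for all $t\in\mb{R}$ and $b\in B(\mb{C})$ we have
\[
h_t(\Phi_b)=0\quad\text{if } b\notin J,\qquad h_t(\Phi_b)>0\quad\text{if } b\in J.
\]
For each $t$, the entropy takes infinitely many values in this family.
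\end{thm}

\begin{thm}\label{thm:intro-arithmetic}
For all but finitely many $b\in B(\mb{Q})$ we have $h_0(\Phi_b)=0$, whereas the reduction of $\Phi_b$ modulo $p$ satisfies $h_0>0$ for all but finitely many primes $p$.
\end{thm}

The precise statements are Theorem \ref{thm:complex}, which contains a formula for $h_t(\Phi_b)$, and Theorem \ref{thm:arithmetic}. They show that the Kikuta--Takahashi formula cannot be repaired by replacing the numerical Grothendieck group with any linear invariant whose spectral radius is generically constant in families.

A weak form of deformation invariance does hold in general, see Theorem \ref{thm:semicontinuity}.

\begin{thm}
In a family of Fourier--Mukai endofunctors of smooth projective varieties over a noetherian base, $h_t$ is upper semicontinuous for the Zariski topology.
\end{thm}

The closest results we know of concern dynamical degrees. In \cite{Xie} Xie proved that the dynamical degree of a birational map of a surface is \emph{lower} semicontinuous in families, and he gave an example in which it drops modulo almost every prime. Our theorems are categorical counterparts with the inequalities reversed. Semicontinuity of Serre dimensions was considered by Elagin and Lunts in \cite{EL}.

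Our threefolds are Schoen's fibre products of rational elliptic surfaces, \cite{Schoen}. The functor $\Phi_b$ is a fibrewise translation followed by the spherical twist around the zero section, and its iterates involve the twists around all the translates of this section. We study such a product of twists through the directed algebra of the spherical objects, a technique found in \cite{Seidel} and \cite{Bar} and applied to entropy in \cite{BK}. The resulting equation for the entropy has the same shape as the one in \cite{Fan}. Its coefficients, however, count intersections of curves in a threefold, and so are not topological. They are the degrees of the greatest common divisors of two elliptic divisibility sequences. That such degrees behave differently in characteristic zero and in characteristic $p$ was observed by Silverman in \cite{Sil04}.

We do not know whether the two questions have a positive answer for surfaces. In positive characteristic we obtain bounds for the entropy of our examples, but not its exact value.

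\section{Semicontinuity of the entropy}

Let $X$ be a smooth projective variety over a field, and let $D^b(X)$ be its bounded derived category of coherent sheaves. We write $\Hom^\bullet(A,A')$ for the graded vector space with $\Hom(A,A'[i])$ in degree $i$. For a finite dimensional graded vector space $V$ and $t\in\mb{R}$ we set
\[
|V|_t=\sum_{i\in\mb{Z}}\dim V^i\,e^{-it}.
\]
This quantity is multiplicative in tensor products and subadditive in long exact sequences, and $|V[1]|_t=e^t|V|_t$.

An object $G$ is a \emph{split-generator} if every object is a direct summand of an iterated extension of shifts of $G$. We will use the entropy only through the following description.

\begin{thm}[{\cite[Theorem 2.6]{DHKK}}]\label{thm:DHKK}
If $\Phi$ is a Fourier--Mukai endofunctor of $D^b(X)$ and $G$ is a split-generator, then
\[
h_t(\Phi)=\lim_{n\to\infty}\frac1n\log|\Hom^\bullet(G,\Phi^nG)|_t.
\]
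\end{thm}

It follows that $h_t(\Phi)$ is unchanged by an extension of the ground field. Moreover, as any two objects $A$, $A'$ are built from $G$ in finitely many steps, we have
\begin{equation}\label{eq:test}
\limsup_{n\to\infty}\frac1n\log|\Hom^\bullet(A,\Phi^nA')|_t\leq h_t(\Phi).
\end{equation}

\begin{dfn}
Let $B$ be a noetherian scheme. A \emph{family of endofunctors} over $B$ consists of a smooth projective morphism $f:\ca{X}\to B$ and a perfect complex $\ca{K}$ on $\ca{X}\times_B\ca{X}$. For a point $b$ of $B$, we denote by $\Phi_b$ the endofunctor of $D^b(X_b)$ whose kernel is the derived restriction of $\ca{K}$.
\end{dfn}

Each term of the sequence in Theorem \ref{thm:DHKK} is upper semicontinuous in a family. A limit of such functions need not be, so we have to rewrite the limit as an infimum.

\begin{thm}\label{thm:semicontinuity}
For any family of endofunctors and any $t,c\in\mb{R}$, the set $\{b\in B: h_t(\Phi_b)<c\}$ is open.
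\end{thm}

\begin{proof}
We may assume that $B$ is affine and that $\ca{X}\subset\mb{P}^N_B$. Set $\ca{G}=\bigoplus_{i=0}^N\ca{O}(i)$. By the Koszul complex, the thick subcategory generated by $\ca{G}^\vee\boxtimes\ca{G}$ contains $\ca{O}(i)\boxtimes\ca{O}(j)$ for all $i,j\in\mb{Z}$. These line bundles include all powers of an ample one, so they generate the derived category of quasi-coherent sheaves on $\ca{X}\times_B\ca{X}$. Hence this thick subcategory contains every perfect complex, see \cite[Theorems 2.1.2 and 3.1.1]{BVdB}.

As $f$ is smooth, the structure sheaf of the diagonal is perfect. Therefore it is a direct summand of an iterated extension of objects $(\ca{G}^\vee\boxtimes\ca{G})[n_j]$, $j=1,\dots,r$. Let us restrict this presentation to the fibre over $b$ and write $G_b$ for the restriction of $\ca{G}$. We see that every $A\in D^b(X_b)$ is a direct summand of an iterated extension of the objects
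\[
\Hom^\bullet(G_b,A)\otimes G_b[n_j],\qquad j=1,\dots,r.
\]
In particular, $G_b$ is a split-generator.

Set $a_n(b)=|\Hom^\bullet(G_b,\Phi_b^nG_b)|_t$ and $K=\sum_je^{n_jt}$, and notice that $K$ does not depend on $b$. Taking $A=\Phi_b^nG_b$ and applying $\Hom^\bullet(G_b,\Phi_b^m(-))$, we get
\[
a_{m+n}(b)\leq K\,a_m(b)\,a_n(b).
\]
Thus the sequence $\log(Ka_n(b))$ is subadditive, and Fekete's lemma gives
\[
h_t(\Phi_b)=\inf_{n\geq1}\frac1n\log\bigl(Ka_n(b)\bigr).
\]

Let $\Phi$ be the relative Fourier--Mukai functor with kernel $\ca{K}$. By base change, $\Hom^\bullet(G_b,\Phi_b^nG_b)$ is the cohomology of the derived fibre at $b$ of the perfect complex $Rf_*(\ca{G}^\vee\otimes\Phi^n\ca{G})$. Hence each $a_n$ is upper semicontinuous, and so is the infimum above.
\end{proof}

\begin{cor}\label{cor:finite}
Assume that $B$ is integral of dimension one, with generic point $\eta$. Then $h_t(\Phi_b)\geq h_t(\Phi_\eta)$ for all $b$. For every $c>h_t(\Phi_\eta)$, only finitely many $b$ satisfy $h_t(\Phi_b)\geq c$.
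\end{cor}

\begin{proof}
A non-empty open subset of $B$ contains $\eta$ and has finite complement.
\end{proof}

\section{Spherical twists around the orbit of a curve}\label{sec:orbit}

Throughout this section $X$ is a Calabi--Yau threefold over an algebraically closed field, $\varphi$ is an automorphism of $X$, and $C\subset X$ is a smooth rational curve with normal bundle $\ca{O}(-1)^{\oplus2}$. We assume that the curves $C_k=\varphi^k(C)$, $k\in\mb{Z}$, are pairwise distinct, and we set
\[
E_k=\ca{O}_{C_k},\qquad m_k=\operatorname{length}(C_0\cap C_k)\quad(k\geq1).
\]

For an object $Y$, let
\[
T_Y(A)=\operatorname{cone}\bigl(\Hom^\bullet(Y,A)\otimes Y\to A\bigr).
\]
The objects $E_k$ are spherical, and therefore $T_k:=T_{E_k}$ is an autoequivalence, see \cite{ST}. We want to compute the entropy of
\[
\Phi=T_0\circ\varphi_*.
\]
Since $\varphi_*T_k\simeq T_{k+1}\varphi_*$, we have
\begin{equation}\label{eq:iterate}
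\Phi^n\simeq T_0T_1\cdots T_{n-1}\varphi_*^n.
\end{equation}

Let us start from the morphisms between the $E_k$'s.

\begin{lem}\label{lem:ext}
For $i<j$ the space $\Ext^q(E_i,E_j)$ has dimension $m_{j-i}$ if $q=1,2$, and it vanishes otherwise.
\end{lem}

\begin{proof}
The local Ext sheaves are supported on the finite set $C_i\cap C_j$, so the global Ext groups are the sums of their stalks. Fix a point $x$ of this set, and let $R=\ca{O}_{C_j,x}$, a discrete valuation ring with uniformizer $\varpi$. The stalks at $x$ are computed by the Koszul complex on the images in $R$ of two local equations of $C_i$. These images generate the ideal $(\varpi^\mu)$, where $\mu$ is the length of $C_i\cap C_j$ at $x$. After an invertible linear change over $R$ they become $(\varpi^\mu,0)$. The cohomology is thus $R/\varpi^\mu$ in degrees $1$ and $2$, and zero in the other degrees.
\end{proof}

\subsection{A bar complex}

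We fix a dg enhancement of $D^b(X)$ and denote its morphism complexes by $\hom$. Given objects $Y_0,\dots,Y_n$ with $n\geq1$, we set
\[
\BC(Y_0,\dots,Y_n)=\bigoplus_{0=i_0<\dots<i_r=n}\hom(Y_{i_{r-1}},Y_{i_r})[1]\otimes\dots\otimes\hom(Y_{i_0},Y_{i_1})[1],
\]
equipped with the bar differential. We call $r$ the \emph{length} of a summand. The following description of a product of twists is standard, compare \cite[Section 5]{Seidel}.

\begin{lem}\label{lem:bar}
The cohomology of $\BC(Y_0,\dots,Y_n)$ is
\[
\Hom^\bullet(Y_0,T_{Y_1}\cdots T_{Y_{n-1}}Y_n)[1].
\]
\end{lem}

\begin{proof}
For $n=1$ there is nothing to prove. For $n>1$, we work in dg modules over the enhancement and represent $Y'=T_{Y_{n-1}}Y_n$ by the cone of $\hom(Y_{n-1},Y_n)\otimes Y_{n-1}\to Y_n$. Then
\[
\hom(Y_i,Y')=\hom(Y_i,Y_n)\oplus\bigl(\hom(Y_{n-1},Y_n)[1]\otimes\hom(Y_i,Y_{n-1})\bigr),
\]
and the component of the differential from the second summand to the first is composition. Substituting this in $\BC(Y_0,\dots,Y_{n-2},Y')$ we obtain $\BC(Y_0,\dots,Y_n)$, and we conclude by induction.
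\end{proof}

An $A_\infty$ quasi-isomorphism induces a quasi-isomorphism of bar complexes, as one sees from the finite filtration by length. We may therefore compute in a minimal $A_\infty$ model, see \cite[Section 1]{Seidel}. In such a model $\hom$ is replaced by $\Hom^\bullet$, and the differential is built from operations $\mu_r$, $r\geq2$, which have degree $1$ on the shifted morphism spaces.

Let $\BC_n$ denote the complex $\BC(E_0,\dots,E_n)$ computed in a minimal model. By \eqref{eq:iterate} we have $\varphi_*\Phi^{n-1}E_0\simeq T_1\cdots T_{n-1}E_n$, and hence
\begin{equation}\label{eq:bar-hom}
H^\bullet(\BC_n)\simeq\Hom^\bullet(E_{-1},\Phi^{n-1}E_0)[1].
\end{equation}

By Lemma \ref{lem:ext}, for $i<j$ we can write
\[
\Hom^\bullet(E_i,E_j)[1]=U_{ij}\oplus W_{ij},
\]
where $U_{ij}=\Ext^1(E_i,E_j)$ sits in degree $0$ and $W_{ij}=\Ext^2(E_i,E_j)$ sits in degree $1$. After choosing bases of these spaces, $\BC_n$ has a basis of words whose letters are of type $U$ or of type $W$. For degree reasons, $\mu_r$ vanishes as soon as one of its inputs is of type $W$, and its output is always of type $W$. Hence we get

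\begin{lem}\label{lem:differential}
The differential of a word in $\BC_n$ is a linear combination of words obtained from it by replacing two or more consecutive letters of type $U$ with a single letter of type $W$. \qed
\end{lem}

Under a geometric assumption the differential vanishes altogether. We say that the orbit of $C$ is \emph{locally planar} if, for every $n$, the reduced curve $C_0\cup\dots\cup C_n$ has embedding dimension at most two at each of its points.

\begin{lem}\label{lem:planar}
If the ground field is $\mb{C}$ and the orbit of $C$ is locally planar, then the differential of $\BC_n$ is zero.
\end{lem}

\begin{proof}
First, the curve $Z=C_0\cup\dots\cup C_n$ lies on a smooth surface $\Sigma\subset X$. This is a special case of \cite{KA}, and we recall the argument. Take $d$ such that $\ca{I}_Z(d)$ is globally generated, and let $\Sigma$ be the zero locus of a general section. By Bertini's theorem $\Sigma$ is smooth away from $Z$. At a point where $Z$ has embedding dimension $e$, being singular imposes $3-e$ linear conditions on the section. This gives two conditions at each smooth point of $Z$, and one condition at each of the finitely many singular points. Thus a general $\Sigma$ is smooth along $Z$ too.

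On $\Sigma$ the curve $C_i$ is a Cartier divisor. Hence, for $i<j$, the space $\Hom^\bullet_\Sigma(\ca{O}_{C_i},\ca{O}_{C_j})$ is concentrated in degree $1$ and has dimension $m_{j-i}$. Pushforward from $\Sigma$ to $X$ is exact and fully faithful on coherent sheaves, so it is injective on $\Ext^1$. By Lemma \ref{lem:ext} it identifies this space with $U_{ij}$.

Pushforward induces an $A_\infty$ functor $(F_r)_{r\geq1}$ between minimal models, whose components have degree $0$ on the shifted morphism spaces. Fix $i_0<\dots<i_r$, and take classes $\alpha_s\in\Ext^1_\Sigma(\ca{O}_{C_{i_{s-1}}},\ca{O}_{C_{i_s}})$. Any $A_\infty$ product on $\Sigma$ of consecutive $\alpha_s$'s lies in an $\Ext^2$ between distinct curves, and therefore vanishes. The functor equation thus reads
\[
\sum_{q\geq2}\ \sum_{r_1+\dots+r_q=r}\mu_q\bigl(F_{r_q}(\alpha_r,\dots),\dots,F_{r_1}(\dots,\alpha_1)\bigr)=0.
\]
Assume by induction that for $q<r$ the operation $\mu_q$ vanishes along every increasing sequence of indices. Then the equation reduces to
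\[
\mu_r(F_1\alpha_r,\dots,F_1\alpha_1)=0.
\]
As $F_1$ is onto the spaces $U_{ij}$, the operation $\mu_r$ vanishes on letters of type $U$, and hence along every increasing sequence of indices.
\end{proof}

\subsection{Entropy of the composition}

Our first estimate holds in any characteristic. Set $\gamma=(1+\sqrt5)/2$.

\begin{prop}\label{prop:lower}
Assume that $m_k>0$ for some $k\geq1$, and let $\ell$ be the smallest such $k$. Then
\[
h_0(\Phi)\geq\frac{\log(\gamma\,m_\ell)}{\ell}>0.
\]
\end{prop}

\begin{proof}
Take $n=r\ell$. By minimality of $\ell$, every word in $\BC_n$ has length at most $r$, and the words of length $r$ are those supported on the sequence $0<\ell<\dots<r\ell$. As the differential decreases the length, all boundaries lie in the span of the words of length less than $r$.

Consider the words of length $r$ with no two consecutive letters of type $U$. They are cycles by Lemma \ref{lem:differential}, and by the previous paragraph their classes are linearly independent. The number $b_r$ of admissible sequences of types satisfies $b_1=2$, $b_2=3$ and $b_r=b_{r-1}+b_{r-2}$, so that $b_r\geq\gamma^r$. Therefore
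\[
\dim H^\bullet(\BC_{r\ell})\geq(\gamma\,m_\ell)^r,
\]
and the claim follows from \eqref{eq:test} and \eqref{eq:bar-hom}.
\end{proof}

For a locally planar orbit we can compute the whole entropy function. Let us introduce the power series
\[
M_t(x)=(1+e^{-t})\sum_{k\geq1}m_kx^k.
\]

\begin{thm}\label{thm:formula}
Assume that the ground field is $\mb{C}$, that $\varphi$ has zero topological entropy, and that the orbit of $C$ is locally planar. Then $M_t(x)$ converges for $0\leq x<1$, and
\[
h_t(\Phi)=\inf\{h>0: M_t(e^{-h})<1\}.
\]
\end{thm}

\begin{proof}
Let $G$ be a split-generator which is a vector bundle. We have $h_0(\varphi_*)=0$ by the theorem of \cite{KT} recalled in the introduction, applied to $\varphi^{-1}$. As $\Hom^\bullet(G,\varphi_*^nG)$ lives in degrees $0,\dots,3$, it follows that $h_t(\varphi_*)=0$ for all $t$.

Fix $t$ and write $\langle A,A'\rangle=|\Hom^\bullet(A,A')[1]|_t$. By \eqref{eq:test}, for any two objects the series
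\[
S_{A,A'}(x)=\sum_{n\geq0}\langle A,\varphi_*^nA'\rangle x^n
\]
converges for $0\leq x<1$. By Lemma \ref{lem:ext} we have $M_t(x)=\sum_{k\geq1}\langle E_0,E_k\rangle x^k$, which proves the first claim. Let us call $h^*$ the infimum in the statement.

We first prove that $h_t(\Phi)\leq h^*$. By \eqref{eq:iterate} and Lemma \ref{lem:bar}, the number $\langle G,\Phi^nG\rangle$ is at most the value of $|-|_t$ on the complex
\[
\BC(G,E_0,\dots,E_{n-1},\varphi_*^nG)
\]
computed in a minimal model. A summand of this complex either contains none of the $E_i$'s, or corresponds to a sequence $0\leq i_0<\dots<i_r\leq n-1$ with $r\geq0$. In the second case it contributes
\[
\langle G,\varphi_*^{i_0}E_0\rangle\cdot\prod_{s=1}^r\langle E_0,E_{i_s-i_{s-1}}\rangle\cdot\langle E_0,\varphi_*^{n-i_r}G\rangle.
\]
Summing over $n$, we get the coefficientwise inequality
\[
\sum_{n\geq0}\langle G,\Phi^nG\rangle x^n\leq S_{G,G}(x)+S_{G,E_0}(x)\,S_{E_0,G}(x)\sum_{r\geq0}M_t(x)^r.
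\]
The right hand side converges at $x=e^{-h}$ whenever $h>0$ and $M_t(e^{-h})<1$. Hence $h_t(\Phi)\leq h^*$.

For the converse, choose a point $y\in X$ which lies on none of the countably many curves $C_k$. Then $\Phi^n\ca{O}_y\simeq\ca{O}_{\varphi^n(y)}$ for all $n$, and \eqref{eq:test} applied to $\ca{O}_X$ and $\ca{O}_y$ gives $h_t(\Phi)\geq0$. This settles the case $h^*=0$.

Assume now that $0<h<h^*$, so that $M_t(e^{-h})\geq1$. By Lemma \ref{lem:planar} and \eqref{eq:bar-hom} we have
\[
\sum_{n\geq1}\langle E_{-1},\Phi^{n-1}E_0\rangle x^n=\sum_{n\geq1}|\BC_n|_t\,x^n=\sum_{r\geq1}M_t(x)^r.
\]
This series diverges at $x=e^{-h}$, and therefore $h_t(\Phi)\geq h$ by \eqref{eq:test}.
\end{proof}

\section{Counterexamples to generic constancy}

We now construct a family in which the curves $C_k$ are disjoint on the very general fibre, but meet on a dense set of special fibres.

Let $\pi:S\to\mb{P}^1$ be the relatively minimal elliptic surface over $\mb{Q}$ with Weierstrass equation
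\[
y^2=x^3-2+s(x-3).
\]
It is a rational elliptic surface, so $\omega_S\simeq\pi^*\ca{O}(-1)$ and every section is a $(-1)$-curve. Its $j$-invariant is a non-zero multiple of $s^3/(4s^3+27(3s+2)^2)$, and in particular it is not constant.

Let $O$ be the zero section and let $P$ be the section $(x,y)=(3,5)$. The smooth locus of $\pi$ is a commutative group scheme over $\mb{P}^1$, and translation by $P$ extends to an automorphism $\tau$ of $S$.

From now on we use the coordinate $u=1/s$ on the base. The fibre over $u=\infty$ is the elliptic curve $y^2=x^3-2$. The point $P(\infty)=(3,5)$ has infinite order by the Nagell--Lutz theorem, because its double has $x$-coordinate $129/100$. In particular, the sections $kP$, $k\in\mb{Z}$, are pairwise distinct.

Let $D\subset\mb{A}^1$ be the finite set of critical values of $\pi$, and let $B\subset\mb{A}^1_{\mb{Q}}$ be the complement of the set of differences of elements of $D$. For $b\in B$ we set
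\[
X_b=\{(q,q')\in S\times S:\pi(q')=\pi(q)+b\},
\]
where $\infty+b=\infty$. These are the fibre products studied in \cite{Schoen}.

By the choice of $B$, at each point $(q,q')$ of $X_b$ the map $\pi$ is smooth at $q$ or at $q'$. Hence the $X_b$ form a smooth projective family $\ca{X}\to B$. Each $X_b$ is an anticanonical divisor in $S\times S$, so its canonical bundle is trivial. As $H^1(\ca{O}_{S\times S})$ and $H^2(\omega_{S\times S})$ vanish, so does $H^1(\ca{O}_{X_b})$. Similarly, $X_b$ is connected because $H^1(\omega_{S\times S})=0$. Thus $X_b$ is a Calabi--Yau threefold.

The automorphism $\tau\times\tau$ restricts to an automorphism $\varphi$ of $X_b$. We take as $C$ the section $u\mapsto(O(u),O(u+b))$, whose normal bundle is $\ca{O}(-1)^{\oplus2}$. The curves
\[
C_k=\{(kP(u),kP(u+b)):u\in\mb{P}^1\}
\]
are pairwise distinct, and so we are in the setting of Section \ref{sec:orbit}. We define
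\[
\Phi_b=T_{\ca{O}_C}\circ\varphi_*:D^b(X_b)\to D^b(X_b).
\]
Both $\varphi$ and $C$ are defined over $B$, and so is the kernel $\operatorname{cone}(\ca{O}_C^\vee\boxtimes\ca{O}_C\to\ca{O}_\Delta)$ of the twist. Therefore the $\Phi_b$ form a family of autoequivalences.

\subsection{The complex fibres}

Let $\Theta\subset\mb{P}^1(\mb{C})$ be the set of those $u$ for which $P(u)$ has finite order in the smooth locus of the fibre. We have seen that $\infty\notin\Theta$. We set
\[
J=\{u'-u:u,u'\in\Theta\}\cap B(\mb{C}).
\]

\begin{lem}\label{lem:J}
The set $J$ consists of algebraic numbers, it is dense in $\mb{C}$, and $J\cap\mb{Q}$ is finite.
\end{lem}

\begin{proof}
A point of $\Theta$ lies under one of the finite schemes $kP\cap O$, $k\geq1$, so it is algebraic. Silverman's specialization theorem \cite{Sil83} says that a non-torsion section of a non-isotrivial elliptic surface over a number field specializes to a torsion point only on a set of bounded height. Hence $\Theta$ and $J$ have bounded height, and $J\cap\mb{Q}$ is finite.

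It remains to show that $\Theta$ is dense. This is well known, see \cite{Zan}, and we recall why. Near a regular value $u_0$, write the fibres as $\mb{C}/(\mb{Z}+\mb{Z}\omega(u))$ and lift $P$ to a holomorphic function $z(u)$. Let $r_1,r_2\in\mb{R}$ be such that $z(u_0)=r_1+r_2\omega(u_0)$. By Manin's theorem of the kernel \cite{Man}, a section of a non-isotrivial elliptic surface whose logarithm is a constant linear combination of the periods is torsion. Thus the function $z-r_1-r_2\omega$ has an isolated zero at $u_0$. By Rouch\'e's theorem, it still has a zero close to $u_0$ if we replace $r_1$ and $r_2$ with sufficiently close rational numbers. This zero belongs to $\Theta$.
\end{proof}

For $b\in B(\mb{C})$, let $\Theta_b=\{u\in\Theta:u+b\in\Theta\}$. This set is non-empty exactly when $b\in J$. For $u\in\Theta_b$ we denote by $\ell(u)$ the order of the point $(P(u),P(u+b))$. We denote by $\nu(u)\geq1$ the length of $C_0\cap C_{\ell(u)}$ at the point over $u$.

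\begin{lem}\label{lem:hypotheses}
For every $b\in B(\mb{C})$ the assumptions of Theorem \ref{thm:formula} are satisfied, and
\[
m_k=\sum_{u\in\Theta_b,\ \ell(u)\mid k}\nu(u).
\]
\end{lem}

\begin{proof}
The automorphism $\tau$ fixes the class $F$ of a fibre, and the intersection form on $F^\perp/F$ is negative definite. Hence all the eigenvalues of $\tau$ on the cohomology of $S$ have modulus one, and $\tau$ has zero topological entropy by \cite{Gro}. The same then holds for $\tau\times\tau$ and for its restriction $\varphi$.

The curve $C_k$ meets $C_0$ over a point $u_0$ if and only if $u_0\in\Theta_b$ and $\ell:=\ell(u_0)$ divides $k$. Fix such a $u_0$. The fibrewise exponential maps of the two factors give analytic coordinates $(u,z,z')$ on $X_b$ near the point of $C_0$ over $u_0$, in which the group law on the fibres is the addition of $(z,z')$. Let $(z,z')=(g(u),g'(u))$ be the equations of the germ of $C_\ell$. Then, for every $j\in\mb{Z}$, the germ of $C_{j\ell}$ has equations
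\[
(z,z')=(j\,g(u),j\,g'(u)).
\]
For $j\neq0$, the length of its intersection with $C_0$ is the minimum of the vanishing orders of $g$ and $g'$ at $u_0$. This does not depend on $j$, which proves the formula for $m_k$.

Exchanging $z$ and $z'$ if necessary, we may assume that $g'/g$ is holomorphic at $u_0$. Then all the germs above lie on the smooth surface $z'=(g'/g)z$. Up to a power of $\varphi$, every point at which two of the curves $C_k$ meet is of this form. Hence the orbit of $C$ is locally planar.
\end{proof}

We can now prove Theorem \ref{thm:intro-complex} in the following precise form.

\begin{thm}\label{thm:complex}
Let $t\in\mb{R}$ and $b\in B(\mb{C})$.
\begin{enumerate}
\item If $b\notin J$, then $h_t(\Phi_b)=0$.
\item If $b\in J$, then $h_t(\Phi_b)$ is the unique $h>0$ such that
\[
(1+e^{-t})\sum_{u\in\Theta_b}\frac{\nu(u)}{e^{\ell(u)h}-1}=1.
\]
\end{enumerate}
The function $b\mapsto h_t(\Phi_b)$ takes infinitely many values. In the Euclidean topology it is discontinuous exactly at the points of the dense set $J$.
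\end{thm}

\begin{proof}
By Lemma \ref{lem:hypotheses} we can apply Theorem \ref{thm:formula}, and
\[
M_t(x)=(1+e^{-t})\sum_{u\in\Theta_b}\nu(u)\frac{x^{\ell(u)}}{1-x^{\ell(u)}}.
\]
If $b\notin J$ this series is zero, and we get (1). If $b\in J$ it is continuous and strictly increasing on $[0,1)$, it vanishes at $0$, and it tends to infinity as $x\to1$. This gives (2).

Applying (1) to a transcendental $b$, we see that the entropy vanishes at the generic point of $B$. By Corollary \ref{cor:finite}, for every $\varepsilon>0$ only finitely many $b$ satisfy $h_t(\Phi_b)\geq\varepsilon$. As $J$ is infinite, the entropy takes infinitely many positive values. The same finiteness shows that it is continuous at the points where it vanishes. It is discontinuous at the points of $J$ because the complement of $J$ is dense.
\end{proof}

\begin{rmk}
The twist around $\ca{O}_C$ sends a cohomology class to itself plus terms of higher degree. Hence $\Phi_b$ has the same eigenvalues on $H^\bullet(X_b,\mb{Q})$ as $\varphi_*$, and its spectral radius is $1$ for all $b$. In this family the Gromov--Yomdin equality therefore holds exactly when $b\notin J$.
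\end{rmk}

\subsection{Reduction modulo primes}

Fix $b\in B(\mb{Q})\setminus J$. By Lemma \ref{lem:J} this excludes only finitely many rational numbers. Write $X=X_b$ and $\Phi=\Phi_b$.

Choose a multiple $N$ of $6$ such that $S$ and $X$ extend to smooth projective schemes over $\mb{Z}[1/N]$, together with $\pi$, $O$, $\tau$, $\varphi$ and $C$. After enlarging $N$ we may assume that the following hold for every prime $p\nmid N$:
\begin{itemize}
\item the reduction $X_p$ is a Calabi--Yau threefold, and the reduction of $C$ has normal bundle $\ca{O}(-1)^{\oplus2}$;
\item the fibre of $S_p$ over $\infty$ is the elliptic curve $y^2=x^3-2$ over $\mb{F}_p$, and $\tau$ acts on it as translation by $(3,5)$.
\end{itemize}
We obtain a family of autoequivalences over $\Spec\mb{Z}[1/N]$, whose member over $p$ we call $\Phi_p$.

\begin{thm}\label{thm:arithmetic}
We have $h_0(\Phi)=0$, while for every prime $p\nmid N$
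\[
h_0(\Phi_p)\geq\frac{1}{(\sqrt p+1)^2}\log\frac{1+\sqrt5}{2}>0.
\]
Moreover, $h_0(\Phi_p)\to0$ as $p\to\infty$.
\end{thm}

\begin{proof}
The first claim is part (1) of Theorem \ref{thm:complex}, and the last one follows from it by Corollary \ref{cor:finite}.

To prove the inequality we work over $\overline{\mb{F}}_p$. Let us first check that the curves $C_k$ remain pairwise distinct. The intersection number $\tau^k(O)\cdot O$ is the same on $S$ and on $S_p$. For $k\neq0$ it is non-negative, because $\tau^k(O)=kP$ and $O$ are distinct irreducible curves on $S$. As $O\cdot O=-1$, the sections $\tau^k(O)$ and $O$ are distinct on $S_p$ as well. Hence $C_k\neq C_0$, and we are in the setting of Section \ref{sec:orbit}.

Let $k$ be the order of $(3,5)$ on the curve $y^2=x^3-2$ over $\mb{F}_p$. By Hasse's bound $k\leq(\sqrt p+1)^2$. The curves $C_0$ and $C_k$ meet over $u=\infty$, so $m_k>0$. The inequality now follows from Proposition \ref{prop:lower}.
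\end{proof}

This proves Theorem \ref{thm:intro-arithmetic}. Any two models of $(X,\Phi)$ agree away from finitely many primes, so the conclusion does not depend on the model we chose.

\begin{ex}
Let $Y$ be a smooth projective variety over $\mb{Q}$. By the K\"unneth formula and Theorem \ref{thm:DHKK}, the autoequivalence $\Phi_b\boxtimes\mathrm{id}$ of $D^b(X_b\times Y)$ has the same entropy as $\Phi_b$, and likewise modulo primes of good reduction. Taking for $Y$ a power of an elliptic curve, we see that both questions of the introduction have a negative answer for varieties with trivial canonical bundle in every dimension at least three.
\end{ex}

\end{document}
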